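\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\BPL}{\mathrm{BPL}}
\newcommand{\FPL}{\mathrm{FPL}}
\newcommand{\PrL}{\mathrm{PrL}}
\newcommand{\Kiv}{\mathrm{K4}}
\newcommand{\Siv}{\mathrm{S4}}
\newcommand{\Sivii}{\mathrm{S4.2}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NCi}{\mathsf{NC}^1}
\newcommand{\ACi}{\mathsf{AC}^1}
\newcommand{\LOGCFL}{\mathsf{LOGCFL}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\MC}[1]{#1\text{-}\mathrm{MC}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\tp}{\mathit{top}}

\title[Intuitionistic model checking is P-complete]
      {A short proof that intuitionistic model checking is P-complete}
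\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundhenk and Wei\ss{} proved that model checking is $\PT$-complete for the
implicational fragments of the logics $\IPC$, $\KC$, $\BPL$, and $\FPL$, and
they determined how many variables are needed for hardness in these logics and
in their modal companions. We derive all their $\PT$-hardness results from one
lemma on NOR circuits. The two-variable case, which is the longest part of their
proof, is handled by a single recursion on binary digits that starts from a model
with three states. The same lemma gives $\PT$-completeness for the variable-free
implicational fragments of $\BPL$ and $\Kiv$, and for the strictly implicational
two-variable fragments of $\Siv$ and $\Sivii$. These cases were left open in their
paper.
\end{abstract}

\maketitle

%======================================================================
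\section{Introduction}

In Kripke semantics, an intuitionistic implication speaks about all successors of
a state. Nested implications can therefore carry out a computation along the edges
of a model. This makes it plausible that \emph{model checking}, the evaluation of a
given formula at a given state of a given finite model, is harder for
intuitionistic logic than for classical logic, where it is in
$\NCi$~\cite{Buss87}. A polynomial-time algorithm goes back to Fischer and
Ladner~\cite{FL79}.

We study intuitionistic logic $\IPC$, Jankov's logic $\KC$, Visser's logics $\BPL$
and $\FPL$~\cite{Visser81}, and their respective modal companions $\Siv$,
$\Sivii$, $\Kiv$, and $\PrL$. Mundhenk and Wei\ss~\cite{MW12} showed that model
checking is $\PT$-complete for all of them, and that implication is the only
connective needed. They also found the least number of variables that gives
$\PT$-hardness, assuming $\ACi\neq\PT$. It is two for $\IPC$ and $\KC$, one for
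$\FPL$, $\PrL$, $\Siv$, and $\Sivii$, and zero for $\BPL$ and $\Kiv$. For $\FPL$,
$\BPL$, and their companions, one variable is enough even in the implicational
fragment.

Their proof gives three reductions from an alternating graph problem, each with its
own analysis. Two further reductions remove variables by methods that
Rybakov~\cite{Rybakov06} developed for the validity problem, and both refer to his
paper for an inductive argument. The one for two variables starts from fourteen
states and thirteen formulas, continues with two interleaved families of formulas,
and ends with an induction showing that a substitution preserves truth.

We prove the same theorem with less work, for two reasons. First, we reduce from
NOR circuits. One implication then evaluates one layer of gates, and one short
induction (Lemma~\ref{lem:nor}) is valid for reflexive and irreflexive frames and
for intuitionistic and modal formulas alike. Each logic only has to provide
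formulas that recognize the layers and a formula that tells two states apart. No
substitution lemmas are needed. Second, we obtain such formulas in two variables
from one recursive step (Lemma~\ref{lem:markers}): if $\ell$ states can be
recognized, then so can $2^\ell-1$ new states, one for each proper subset of the
old ones. The only external fact in our hardness proofs is the $\PT$-completeness
of the circuit value problem.

The proof also yields more. It removes disjunction from the variable-free result
for $\BPL$ and $\Kiv$, and it bounds the number of variables in the strictly
implicational result for $\Siv$ and $\Sivii$. Both questions are raised in the
conclusion of~\cite{MW12}, and we know of no earlier answer.

Several ingredients are not ours. From~\cite{MW12} we take the way a layered graph
is made transitive, the left-nested implications, the formulas that measure height
in irreflexive frames, and, for $\Sivii$, the alternating valuation together with a
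two-state cluster. Replacing variables by edges into an auxiliary model is a method
of Halpern~\cite{Halpern95}, Chagrov and Rybakov~\cite{CR03}, and
Rybakov~\cite{Rybakov06}. The last of these papers also combines reflexive states
with dead ends for $\BPL$, and it builds a two-variable model with rapidly growing
levels, of which ours is a simpler relative. Formulas that fail exactly at the
states seeing a given state go back to de Jongh~\cite{deJongh68}, and coding sets
by binary digits to Ackermann~\cite{Ackermann37}.

Section~\ref{sec:prelim} fixes notation and turns a circuit into a frame.
Section~\ref{sec:int} treats the intuitionistic logics and Section~\ref{sec:modal}
the modal ones. Each gives the hardness proofs first and then the upper bounds for
fewer variables. Section~\ref{sec:concl} assembles the completeness theorems.

%======================================================================
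\section{Preliminaries}\label{sec:prelim}

\subsection*{Kripke models}
A \emph{model} consists of a finite nonempty set of states, a transitive relation
on it, and a valuation that says at which states each variable is true. We say that
$w$ \emph{sees} $v$ if $(w,v)$ is in the relation. A formula is \emph{persistent}
in a model if, whenever it is true at a state, it is true at all states seen by
that state.

\subsection*{Modal and intuitionistic formulas}
Modal formulas are built from variables and $\bot$ by the classical connectives and
$\Box$, where $\Box\alpha$ is true at $w$ if $\alpha$ is true at all states that
$w$ sees. We write $\alpha\imp\beta$ for $\Box(\alpha\to\beta)$, and $\top$ for
$\bot\imp\bot$. Thus
\begin{equation}\label{eq:imp}
\begin{gathered}
\text{$\alpha\imp\beta$ is false at $w$ if and only if}\\
\text{$w$ sees a state at which $\alpha$ is true and $\beta$ is false.}
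\end{gathered}
\end{equation}
By transitivity, every formula $\alpha\imp\beta$ is persistent.

\emph{Intuitionistic formulas} are built from variables and $\bot$ by $\wedge$,
$\vee$, and $\imp$. A model is \emph{intuitionistic} if all variables are
persistent in it, and then all intuitionistic formulas are persistent. Since
\eqref{eq:imp} is Kripke's clause for intuitionistic implication, one notion of
truth serves both languages. The logics are given by the following classes of
frames, where the logics in the first column admit only intuitionistic formulas and
models.
\begin{center}
\begin{tabular}{lll}
intuitionistic & modal & the transitive relation is\\ \hline
$\BPL$ & $\Kiv$ & arbitrary\\
$\FPL$ & $\PrL$ & irreflexive\\
$\IPC$ & $\Siv$ & reflexive\\
$\KC$ & $\Sivii$ & reflexive, and any two states see a common state
\end{tabular}
\end{center}

\subsection*{Fragments and model checking problems}
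For a logic $L$, the fragment $L_k$ allows at most $k$ variables. The
\emph{implicational} fragment $L^{\imp}$ allows only formulas built from variables
and $\bot$ by $\imp$; for modal logics it is called \emph{strictly} implicational.
The fragment $L_k^{\imp}$ has both restrictions. The problem $\MC{L}$ asks, for a
formula of $L$, a model for $L$, and a state, whether the formula is true at the
state. Formulas are written out as strings, and relations are given as adjacency
matrices. Hardness clearly carries over to any larger class of formulas or models.

\subsection*{Complexity}
Reductions are logspace many-one reductions, and circuit classes are uniform. We
use the inclusions $\NCi\subseteq\NL\subseteq\LOGCFL\subseteq\ACi\subseteq\PT$.
Every problem $\MC{L}$ is in $\PT$, since one can compute the set of states
satisfying each subformula, from the smallest subformula upwards~\cite{FL79}.

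\subsection*{A P-complete problem}
A \emph{NOR circuit} has gates $0,1,\dots,n$, where $n\ge2$. The first two are
constants with $\val(0)=0$ and $\val(1)=1$. Each gate $g\ge2$ has a nonempty set
$\inp(g)\subseteq\{0,\dots,g-1\}$ of inputs, and
\begin{equation}\label{eq:nor}
\val(g)=0\quad\text{if and only if}\quad \val(h)=1\text{ for some }h\in\inp(g).
\end{equation}
Deciding whether $\val(n)=1$ is $\PT$-complete. This is the circuit value problem
with gates listed in order of evaluation~\cite{Ladner75}, after each gate has been
replaced by a constant number of NOR gates. We put $\inp(0)=\{1\}$ and
$\inp(1)=\{0\}$. Then \emph{every} gate has an input and
satisfies~\eqref{eq:nor}.

From now on a NOR circuit is given. For $0\le i\le n$, the \emph{slice}
$V_i=\{i\}\times\{0,\dots,n\}$ is a copy of its gates. Let
$V_{\ge i}=V_i\cup\dots\cup V_n$ and $V=V_{\ge0}$, and define on $V$
\[
(i,g)\prec(j,h)\quad\text{if and only if}\quad
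j\le i-2,\ \text{ or }\ j=i-1\text{ and }h\in\inp(g).
\]
This relation is irreflexive. It is transitive because two steps lower the slice
index by at least two. Let $\preceq$ be its reflexive closure. As every gate has an
input, a state of $V_j$ sees some state of $V_i$ whenever $i<j$. We write $t=(0,1)$
and $f=(0,0)$ for the two constants in slice $V_0$.

\begin{defi}
A model \emph{contains the circuit} if its states include $V$, its relation
restricted to $V$ is $\prec$ or $\preceq$, and no state outside $V$ sees a state of
$V$.
\end{defi}

%======================================================================
\section{Lower bounds for intuitionistic logics}\label{sec:int}

\subsection{P-hard fragments}
All hardness results in this paper are instances of the following lemma.

\begin{lem}\label{lem:nor}
Take a model that contains the circuit, and modal formulas
$\varphi_0,\sigma_0,\dots,\sigma_{n-1}$ such that
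\begin{enumerate}
\item[(A)] $\varphi_0$ is persistent, true at $t$, and false at $f$;
\item[(B)] for each $i<n$, the set of states at which $\sigma_i$ is false is
           $V_{\ge i}$.
\end{enumerate}
Let $\varphi_{i+1}=\varphi_i\imp\sigma_i$ for $i<n$. Then $\varphi_n$ is true at
$(n,n)$ if and only if $\val(n)=1$.
\end{lem}

\begin{proof}
We show by induction on $i$ that, for all gates $g\le i+1$, the formula $\varphi_i$
is true at $(i,g)$ if and only if $\val(g)=1$. For $i=0$ this is (A).

Let $w=(i+1,g)$ with $g\le i+2$. By \eqref{eq:imp} and (B), $\varphi_{i+1}$ is
false at $w$ if and only if $w$ sees a state of $V_{\ge i}$ that satisfies
$\varphi_i$. The states of $V_{\ge i}$ seen by $w$ are the $(i,h)$ with
$h\in\inp(g)$, and possibly $w$ itself. We may ignore $w$: if it satisfies the
persistent formula $\varphi_i$, then so do these states $(i,h)$, and there is at
least one of them. Every $h\in\inp(g)$ is at most $i+1$. So, by the induction
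hypothesis, $\varphi_{i+1}$ is false at $w$ if and only if some input of $g$ has
value $1$. By \eqref{eq:nor} this means $\val(g)=0$.
\end{proof}

To prove a fragment $\PT$-hard, it now suffices to produce in logarithmic space a
suitable model and formulas of the fragment that satisfy (A) and (B). The space
bound is evident from the definitions in all cases except
Lemma~\ref{lem:markers}, where we prove it.

\begin{thm}\label{thm:kcimp}
$\MC{\KC^{\imp}}$ is $\PT$-hard, even for formulas without $\bot$.
\end{thm}

\begin{proof}
Add to $(V,\preceq)$ a state $\tp$ that is seen by all states and sees only itself.
Let $\varphi_0$ be a variable that is true exactly at $t$ and $\tp$, and let
$\sigma_i$ be a variable that is false exactly on $V_{\ge i}$. These variables are
persistent, so we have a model for $\KC$ in which (A) and (B) hold.
\end{proof}

In irreflexive frames the formulas $\sigma_i$ need no variables.

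\begin{thm}\label{thm:fpl}
$\MC{\FPL_1^{\imp}}$ is $\PT$-hard.
\end{thm}

\begin{proof}
Use the frame $(V,\prec)$, and let $\varphi_0$ be a variable that is true only at
$t$. It is persistent because $t$ sees no state. Put $\sigma_0=\bot$ and
$\sigma_{i+1}=\top\imp\sigma_i$. Then $\sigma_0$ is false exactly on $V$, and (B)
follows by induction, because the states that see a state of $V_{\ge i}$ are
exactly those of $V_{\ge i+1}$.
\end{proof}

For $\BPL$, two extra states replace the last variable.

\begin{thm}\label{thm:bpl}
$\MC{\BPL_0^{\imp}}$ is $\PT$-hard.
\end{thm}

\begin{proof}
Add to $(V,\prec)$ a state $e$ that sees nothing and a state $r$ that sees only
itself. Every state of $V$ sees $e$, and every state of $V\setminus\{t\}$ sees $r$.
This relation is transitive, since $t$ sees no state of $V$. The formula
$\varepsilon=\top\imp\bot$ is true only at $e$. Put
\[
\varphi_0=\top\imp\varepsilon,\qquad
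\sigma_0=\varepsilon\imp\bot,\qquad
\sigma_{i+1}=\top\imp\sigma_i .
\]
The state $t$ sees only $e$, whereas $f$ sees $r$. This gives (A). The formula
$\sigma_0$ is false exactly at the states that see $e$, that is, on $V$. Now (B)
follows as in the previous proof.
\end{proof}

We turn to reflexive frames and two variables $p,q$. We shall build a model $T$
with many distinguished states, called \emph{markers}, each of which is seen by no
state of $T$ other than itself. An \emph{extension} of such a model $T$ is a model
for $\IPC$ obtained by adding zero or more new states to $T$, so that
\begin{itemize}
\item $p$ and $q$ are false at the new states,
\item no state of $T$ sees a new state, and
\item every new state sees all non-markers of $T$.
\end{itemize}
A new state may see any set of markers. The next lemma says that formulas can
detect which ones it sees.

\begin{lem}\label{lem:markers}
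For every $m\ge2$ there are a model $T_m$ for $\IPC$, with markers
$u_0,\dots,u_{m-1}$ and a non-marker $\tp$ seen by all states, and intuitionistic
formulas $\tau,\chi_0,\dots,\chi_{m-1}$ over $p,q$, such that in every extension of
$T_m$
\begin{enumerate}
\item[(i)] $\tau$ is true exactly at the states of $T_m$;
\item[(ii)] $\chi_j$ is false exactly at the states that see $u_j$.
\end{enumerate}
The model and the formulas can be computed in space $O(\log m)$.
\end{lem}

\begin{proof}
The model $T_2$ has the states $u_0,u_1,\tp$, each of which sees just itself and
$\tp$. The variable $p$ is true at $u_0$ and $\tp$, and $q$ is true at $u_1$ and
$\tp$. The formulas $\tau=p\vee q$, $\chi_0=p\imp q$, and $\chi_1=q\imp p$ satisfy
(i) and (ii).

Let $m\ge3$, and let $\ell$ be the number of binary digits of $m$, so that
$2\le\ell<m\le2^\ell-1$. For $j<m$ let $B_j$ be the set of positions of the digit
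$1$ in the binary expansion of $j$. The sets $B_j$ are distinct \emph{proper}
subsets of $\{0,\dots,\ell-1\}$. By induction we have $T_\ell$; call its markers
$v_i$ and its formulas $\tau'$ and $\chi'_i$, for $i<\ell$. To get $T_m$, add
states $u_0,\dots,u_{m-1}$ at which $p$ and $q$ are false. The state $u_j$ sees
itself, all non-markers of $T_\ell$, and the $v_i$ with $i\in B_j$. The relation
stays transitive, because a state of $T_\ell$ sees only itself and non-markers of
$T_\ell$. The markers of $T_m$ are the $u_j$; the $v_i$ now count as non-markers.
With $i$ ranging over $\{0,\dots,\ell-1\}$, put
\[
\tau=\bigvee_{i}\chi'_i,\qquad\qquad
\chi_j=\Bigl(\,\bigwedge_{i\notin B_j}\chi'_i\Bigr)\imp
       \Bigl(\tau'\vee\bigvee_{i\in B_j}\chi'_i\Bigr).
\]

An extension of $T_m$ is also an extension of $T_\ell$, so $\tau'$ and the
$\chi'_i$ satisfy (i) and (ii) in it with respect to $T_\ell$. For a state $w$ of
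the extension, let $B(w)$ be the set of all $i$ such that $w$ sees $v_i$. There are
three cases:
\[
|B(w)|\le1\ \text{ if } w\in T_\ell,\qquad
B(u_j)=B_j,\qquad
B(w)=\{0,\dots,\ell-1\}\ \text{ if } w\notin T_m .
\]
The formula $\tau$ is false at $w$ if and only if $B(w)=\{0,\dots,\ell-1\}$. This
happens in the third case only, which proves (i). The antecedent of $\chi_j$ is
true and its consequent false at $w$ if and only if $w\notin T_\ell$ and
$B(w)=B_j$. The only such state is $u_j$, so \eqref{eq:imp} gives (ii).

It remains to bound the resources. Each new formula is made of at most $\ell+1$ old
ones, and $\ell=O(\log m)$. Hence the formulas have length $O(m)$, and $T_m$ has
$m+|T_\ell|=O(m)$ states. Name the state $u_j$ by the pair $(m,j)$. To list the
states, to decide an edge, or to print a formula, we need $O(\log m)$ bits for
counters and otherwise make calls for $\ell$, one at a time. So the space used
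satisfies $S(m)\le S(\ell)+O(\log m)$, which gives $S(m)=O(\log m)$.
\end{proof}

\begin{thm}\label{thm:kc2}
$\MC{\KC_2}$ is $\PT$-hard.
\end{thm}

\begin{proof}
Add $(V,\preceq)$ to $T_{n+1}$, with $p$ and $q$ false on $V$. A state $w\in V$
sees all non-markers of $T_{n+1}$. For $i<n$ it sees $u_i$ if and only if
$w\in V_{\ge i}$, and it sees $u_n$ if and only if $w\ne t$. If $w\preceq w'$, then
$w$ sees every marker that $w'$ sees, so the relation is transitive. We have
obtained an extension of $T_{n+1}$ that contains the circuit. It is a model for
$\KC$, because all states see $\tp$. By Lemma~\ref{lem:markers}, the formulas
$\varphi_0=\chi_n$ and $\sigma_i=\tau\vee\chi_i$ satisfy (A) and (B).
\end{proof}

\subsection{Optimality of the numbers of variables}
The upper bounds for fewer variables are independent of the reductions above. For
Theorem~\ref{thm:kc2} we quote, as does~\cite{MW12}, the result of~\cite{MW11} that
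$\MC{\IPC_1}$ is in $\ACi$ and $\MC{\KC_1}$ is in $\NCi$. For
Theorem~\ref{thm:fpl} we give a condensed form of the argument in~\cite{MW12},
which uses Visser's classification of variable-free formulas~\cite{Visser81}.

In an irreflexive model, let the \emph{height} $h(w)$ be the number of edges of a
longest path from $w$. By transitivity,
\begin{equation}\label{eq:height}
\text{the heights of the states seen by $w$ are exactly $0,\dots,h(w)-1$.}
\end{equation}

\begin{thm}\label{thm:fpl0}
$\MC{\FPL_0}$ is in $\LOGCFL$.
\end{thm}

\begin{proof}
Define $\iota(\bot)=0$, and let $\iota(\alpha\wedge\beta)$ and
$\iota(\alpha\vee\beta)$ be the minimum and the maximum of $\iota(\alpha)$ and
$\iota(\beta)$. Let $\iota(\alpha\imp\beta)$ be $\infty$ if
$\iota(\alpha)\le\iota(\beta)$, and $\iota(\beta)+1$ otherwise. Then $\varphi$ is
true at $w$ if and only if $h(w)<\iota(\varphi)$. This follows by induction on
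$\varphi$: by \eqref{eq:imp} and \eqref{eq:height}, $\alpha\imp\beta$ is false at
$w$ if and only if some $k<h(w)$ satisfies $\iota(\beta)\le k<\iota(\alpha)$.

Finite values of $\iota$ are at most the length of the formula. So a logspace
machine with an auxiliary stack computes $\iota(\varphi)$ in one pass. It then
tests that no path from $w$ has $\iota(\varphi)$ edges, which is an $\NL$ test
because $\NL$ is closed under complement~\cite{Immerman88,Sz88}. Nondeterministic
logspace machines with an auxiliary stack and polynomial running time accept
exactly the sets in $\LOGCFL$~\cite{Sudborough78}.
\end{proof}

%======================================================================
\section{Lower bounds for modal logics}\label{sec:modal}

An instance for an intuitionistic logic is also an instance for its modal
companion, with the same answer. Theorems~\ref{thm:kcimp}--\ref{thm:bpl} thus give
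the following.

\begin{cor}\label{cor:modal}
$\MC{\Sivii^{\imp}}$, $\MC{\PrL_1^{\imp}}$, and $\MC{\Kiv_0^{\imp}}$ are
$\PT$-hard.\qed
\end{cor}

A modal variable need not be persistent, so its value can alternate from slice to
slice. This saves one variable in reflexive frames.

\begin{thm}\label{thm:s42}
$\MC{\Sivii_1}$ and $\MC{\Sivii_2^{\imp}}$ are $\PT$-hard.
\end{thm}

\begin{proof}
Add to $(V,\preceq)$ four states $\tp,d,c_0,c_1$. Every state sees itself and
$\tp$, and $c_0$ and $c_1$ see each other. Every state of $V$ sees $d$, and every
state of $V\setminus\{t\}$ sees $c_0$ and $c_1$. This is a frame for $\Sivii$. Let
the variable $a$ be true exactly at $\tp$, at $c_1$, and in the slices of even
index. Let $\lambda_i$ be $a$ for even $i$ and $\neg a$ for odd $i$, and put
\[
\eta=a\imp(\top\imp a),\qquad
\varphi_0=(\neg a)\imp\eta,\qquad
\sigma_{-1}=\eta\imp a,\qquad
\sigma_i=\lambda_i\imp\sigma_{i-1}.
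\]
The formula $\top\imp a$ is true only at $\tp$. So $\eta$ is false exactly at the
states that see $c_1$ or a state in an even slice. In other words, $\eta$ is true
exactly at $\tp$ and $d$.

Among the states seen by $t$, only $d$ satisfies $\neg a$. The state $f$ sees
$c_0$, which satisfies $\neg a$ but not $\eta$. This gives (A).

The formula $\sigma_{-1}$ is false exactly at the states that see $d$, that is, on
$V\cup\{d\}$. By induction on $i\ge0$, the states at which $\lambda_i$ is true and
$\sigma_{i-1}$ is false are those of $V_i\cup V_{i+2}\cup\cdots$, and so $\sigma_i$
is false exactly on $V_{\ge i}$. This gives (B).

Finally, replace $\neg a$ by a second variable that is true exactly where $a$ is
false. Then all the formulas are strictly implicational.
\end{proof}

Without variables, these logics and $\PrL$ become easier. Both bounds below are
stated in~\cite{MW12}.

\begin{thm}\label{thm:modal0}
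$\MC{\Siv_0}$ and $\MC{\Sivii_0}$ are in $\NCi$, and $\MC{\PrL_0}$ is in $\ACi$.
\end{thm}

\begin{proof}
In a reflexive model, induction shows that a variable-free formula has the same
value at all states, namely the value of the Boolean formula obtained by erasing
its boxes. Boolean formulas can be evaluated in $\NCi$~\cite{Buss87}.

In an irreflexive model, \eqref{eq:height} and induction show that a variable-free
formula has the same value at $w$ as at the first position of a word of length
$h(w)+1$, when $\Box$ is read as $\neg\mathrm{X}\mathrm{F}\neg$, ``at all later
positions''. Bundala and Ouaknine~\cite{BO14} proved that evaluating a given
formula with Boolean connectives and the temporal operators
$\mathrm{X},\mathrm{F},\mathrm{G}$ on a given finite word is in $\ACi$. The number
$h(w)$ is found by parallel $\NL$ tests, and hence also in $\ACi$.
\end{proof}

%======================================================================
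\section{Conclusion}\label{sec:concl}

Together with the upper bound $\PT$, the preceding sections give the following two
theorems. They contain the four completeness theorems of~\cite[Section~5]{MW12}.
Figure~\ref{fig:summary} lists the five uses of Lemma~\ref{lem:nor} behind them.

\begin{thm}
Model checking is $\PT$-complete for each of
\[
\KC^{\imp},\quad \IPC^{\imp},\quad \KC_2,\quad \IPC_2,\quad
\FPL_1^{\imp},\quad \BPL_0^{\imp},
\]
and hence for $\BPL_0$ and $\BPL_1^{\imp}$. For the first two, $\bot$ is not
needed. Unless $\ACi=\PT$, the number of variables in $\KC_2$, $\IPC_2$, and
$\FPL_1^{\imp}$ cannot be lowered.
\end{thm}

\begin{proof}
Hardness is given by Theorems~\ref{thm:kcimp}, \ref{thm:fpl}, \ref{thm:bpl},
and~\ref{thm:kc2}, since every model for $\KC$ is a model for $\IPC$. The last
sentence follows from~\cite{MW11} and Theorem~\ref{thm:fpl0}.
\end{proof}

\begin{thm}
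Model checking is $\PT$-complete for each of
\[
\Sivii_2^{\imp},\quad \Siv_2^{\imp},\quad \Sivii_1,\quad \Siv_1,\quad
\PrL_1^{\imp},\quad \Kiv_0^{\imp},
\]
and hence for $\Sivii^{\imp}$, $\Siv^{\imp}$, $\Kiv_0$, and $\Kiv_1^{\imp}$. Unless
$\ACi=\PT$, the number of variables in $\Sivii_1$, $\Siv_1$, and $\PrL_1^{\imp}$
cannot be lowered.
\end{thm}

\begin{proof}
Combine Corollary~\ref{cor:modal} with Theorems~\ref{thm:s42}
and~\ref{thm:modal0}.
\end{proof}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|l|}
\hline
fragment & on $V$ & added states & $\varphi_0$ & $\sigma_i$\\ \hline
$\KC^{\imp}$ & $\preceq$ & $\tp$ & a variable & a variable\\
$\FPL_1^{\imp}$ & $\prec$ & none & a variable
  & $\top\imp\sigma_{i-1}$, with $\sigma_0=\bot$\\
$\BPL_0^{\imp}$ & $\prec$ & $e,r$ & $\top\imp\varepsilon$
  & $\top\imp\sigma_{i-1}$, with $\sigma_0=\varepsilon\imp\bot$\\
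$\KC_2$ & $\preceq$ & $T_{n+1}$ & $\chi_n$ & $\tau\vee\chi_i$\\
$\Sivii_1$ & $\preceq$ & $\tp,d,c_0,c_1$ & $(\neg a)\imp\eta$
  & $\lambda_i\imp\sigma_{i-1}$, with $\sigma_{-1}=\eta\imp a$\\ \hline
\end{tabular}
\caption{The five instances of Lemma~\ref{lem:nor}.}
\label{fig:summary}
\end{figure}

Some questions from~\cite{MW12} are not touched by our argument. They include the
complexity of $\MC{\IPC_k^{\imp}}$ for fixed $k\ge2$, the exact complexity of
$\MC{\FPL_0}$ and $\MC{\PrL_0}$, and model checking on transitive trees.

%======================================================================
\end{document}
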